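\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\lk}{lk}

\title{Algebraic fibrations of hyperbolic groups from suspensions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Italiano, Migliorini, and Ng: in each cohomological dimension $d\geq 3$, infinitely many quasi-isometry classes of hyperbolic groups map onto $\Z$ with finitely presented kernel. The fibration comes from a $3$-dimensional right-angled Coxeter group built on the suspension of a graph. The dimension comes from an arbitrary hyperbolic right-angled Coxeter group, which we place virtually inside the kernel. Our kernels are never of type $F_3$, which sharpens their result for $d\geq5$.
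\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebraic fibration} of a group is an epimorphism to $\Z$ whose kernel is finitely generated. The name goes back to the work of Stallings \cite{Sta62} on $3$-manifolds that fibre over the circle. For virtually RFRS groups, which include right-angled Coxeter groups, Kielak \cite{Kie20} and Fisher \cite{Fis24} showed that $\ell^2$-Betti numbers govern both the existence of virtual fibrations and the homological finiteness properties of their kernels over a field. These theorems do not detect finite presentability. Among hyperbolic groups, finitely presented kernels have instead come from geometric constructions, such as those of Brady \cite{Bra99} and of Llosa Isenrich and Py \cite{LP24}.

Lafont, Minemyer, Sorcar, Stover, and Wells \cite{LMSSW} used the game of Jankiewicz, Norin, and Wise \cite{JNW21} to find virtually fibring hyperbolic Coxeter groups in every dimension $d\geq2$. Italiano, Migliorini, and Ng then obtained finitely presented kernels.

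\begin{maintheorem}[\cite{IMN26}]\label{main:A}
Let $d\geq 3$. The hyperbolic groups of cohomological dimension $d$ that admit an algebraic fibration with finitely presented kernel fall into infinitely many quasi-isometry classes.
\end{maintheorem}

The purpose of this paper is to give a simpler proof. Hyperbolic right-angled Coxeter groups exist in all dimensions \cite{JS03}, and we show that any one of them will serve as a starting point. We write $W'$ for the commutator subgroup of a right-angled Coxeter group $W$. It is torsion-free and has finite index.

\begin{maintheorem}\label{main:B}
Let $W$ be a hyperbolic right-angled Coxeter group with $\vcd W=d\geq3$. There are hyperbolic right-angled Coxeter groups $W_1,W_2,\dots$ with $\vcd W_n=d$, lying in infinitely many quasi-isometry classes, and epimorphisms $W_n'\to\Z$ whose kernels $K_n$ are finitely presented and contain a copy of $W'$.
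\end{maintheorem}

The idea is as follows. Let $M$ be the flag complex defining $W$, which we may take to be connected. Draw a circle for each vertex of $M$, so that two circles meet in two points if the vertices are adjacent and are disjoint otherwise. The suspension of the resulting graph is a union of $2$-spheres, and for this reason it stays simply connected when a simplex is removed. Now add $M$, making each vertex a cone point over its own circle. Coning off a connected subcomplex creates no fundamental group, so the topology of $M$ plays no role. After thickening the suspension, Morse theory gives one example. Gluing $n$ copies of it along two vertices gives infinitely many.

From \cite{LMSSW,IMN26} we keep the device of thickening vertices and pairing their copies, which we prove in Section~\ref{sec:thickening}. The rest of the argument is different. The proof in \cite{IMN26} begins with the recursively built complexes $M$ of \cite{LMSSW}, which no simplex disconnects. It attaches discs in stages to kill each group $\pi_1(M\setminus\sigma)$, follows the homology through this process to control the dimension, and distinguishes the resulting groups by conformal dimension, using Bourdon's buildings as in \cite{CDSS}. None of these steps is needed here. Our complex is written down at once, its dimension is bounded by an inequality for amalgams, and the groups are distinguished by counting the components of the boundary minus two points. That count relies on the local connectedness of boundaries of one-ended hyperbolic groups.

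Using $\ell^2$-Betti numbers and Fisher's theorem, \cite{IMN26} also arrange that the kernel is not of type $F_d$, or not of type $F_{d-1}$ if $d$ is even. Our fibrations factor through a $3$-dimensional retract, and an elementary count gives more.

\begin{maintheorem}\label{main:C}
The kernels in Theorem~\ref{main:B} can be chosen with $H_3(K_n;\Q)$ infinite-dimensional. Hence Theorem~\ref{main:A} holds, for every $d\geq3$, with kernels of type $F_2$ but not $F_3$.
\end{maintheorem}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} collects the standard results that we use.
\item Section~\ref{sec:thickening} proves the fibring criterion and describes the thickening.
\item Section~\ref{sec:suspension} contains the new construction.
\item Section~\ref{sec:proofs} deduces the three theorems.
\item Section~\ref{sec:next} closes with a question.
\end{itemize}

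\section{Preliminaries}\label{sec:prelim}

Simplicial complexes are finite, the empty set counts as a simplex, and $|\sigma|$ is the number of vertices of $\sigma$. We write $\Lambda\setminus A$ for the full subcomplex of $\Lambda$ on the vertices outside $A$. Connected spaces are non-empty.

\subsection{Right-angled Coxeter groups}
We refer to \cite{Dav08} for this material. A flag complex $\Lambda$ with vertex set $V$ defines the group
\[
W_\Lambda=\langle V\mid v^2=1 \text{ for all } v,\ \ vw=wv \text{ for all edges } vw\rangle .
\]
Full subcomplexes define subgroups, and writing $\Lambda$ as a union of two full subcomplexes splits $W_\Lambda$ as an amalgam. The group $W_\Lambda$ is hyperbolic exactly when $\Lambda$ has no \emph{square}, that is, no induced $4$-cycle \cite{Mou88}. In this case $\Lambda$ is called \emph{flag-no-square}.

Let $P_\Lambda\subset[0,1]^V$ be the union of the faces whose non-constant coordinates form a simplex of $\Lambda$. This is a non-positively curved cube complex with fundamental group $W_\Lambda'$, and each of its vertex links is a copy of $\Lambda$.

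\subsection{Morse theory}
A map from $P_\Lambda$ to a circle is \emph{Morse} if its lift to the universal covers is affine on cubes, is non-constant on edges, and takes a discrete set of values on vertices. The \emph{ascending} (respectively \emph{descending}) link of a vertex is the full subcomplex of $\Lambda$ spanned by the directions in which the map increases (respectively decreases).

\begin{theorem}[{\cite[Theorem 4.1]{BB97}}]\label{thm:BB}
If a Morse map induces an epimorphism $W_\Lambda'\to\Z$, and all its ascending and descending links are simply connected, then the kernel is finitely presented.
\end{theorem}

\subsection{Virtual cohomological dimension}
For a virtually torsion-free amalgam, the action on the Bass--Serre tree gives the standard bound
\begin{equation}\label{eq:amalgam}
\vcd (G*_CH)\leq\max\{\vcd G,\ \vcd H,\ \vcd C+1\}.
\end{equation}
Let $\tau$ be a non-empty simplex of $\Lambda$ whose vertices all have the same closed star, for instance a single vertex. Then $W_\Lambda=W_{\Lambda\setminus\tau}*_{W_{\lk\tau}}(W_{\lk\tau}\times W_\tau)$ with $W_\tau$ finite, so
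\begin{equation}\label{eq:delete}
\vcd W_\Lambda\leq\max\{\vcd W_{\Lambda\setminus\tau},\ \vcd W_{\lk\tau}+1\}.
\end{equation}

\begin{theorem}[\cite{JS03}, see also \cite{Osa13}]\label{thm:JS}
There are hyperbolic right-angled Coxeter groups of arbitrarily large virtual cohomological dimension.
\end{theorem}

By \eqref{eq:delete}, deleting a vertex lowers the dimension by at most one. Hence every value occurs.

\subsection{Dranishnikov's subdivision}
Let $X$ be a $2$-dimensional simplicial complex. Its subdivision $X^*$ has a midpoint $m_{ab}$ in each edge $ab$, and three vertices $a_t,b_t,c_t$ inside each triangle $t=abc$. The vertex $a_t$ is joined to $a,m_{ab},b_t,c_t,m_{ac}$, and symmetrically for $b_t$ and $c_t$; see Figure~\ref{fig:sub}. This subdivision and part (1) of the next lemma are due to Dranishnikov \cite{Dra99}; see also \cite{PS09}. We include the short verification.

\begin{figure}[ht]
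\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (a) at (90:2); \coordinate (b) at (210:2); \coordinate (c) at (330:2);
\coordinate (ab) at (150:1); \coordinate (bc) at (270:1); \coordinate (ac) at (30:1);
\coordinate (ai) at (90:0.75); \coordinate (bi) at (210:0.75); \coordinate (ci) at (330:0.75);
\draw[thick] (a)--(b)--(c)--cycle;
\draw (ai)--(bi)--(ci)--cycle (a)--(ai) (b)--(bi) (c)--(ci);
\draw (ai)--(ab)--(bi)--(bc)--(ci)--(ac)--cycle;
\foreach \p in {a,b,c,ab,bc,ac,ai,bi,ci} \fill (\p) circle (1.3pt);
\node[above] at (a) {$a$}; \node[left] at (b) {$b$}; \node[right] at (c) {$c$};
\node[left] at (ab) {$m_{ab}$}; \node[right] at (ac) {$m_{ac}$}; \node[below] at (bc) {$m_{bc}$};
\node[above right] at (ai) {$a_t$};
\end{tikzpicture}
\caption{The subdivision of a triangle $t=abc$.}\label{fig:sub}
\end{figure}

\begin{lemma}\label{lem:sub}
Let $A$ be a subcomplex of $X$.
\begin{enumerate}
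\item $X^*$ is flag-no-square.
\item $A^*$ is full in $X^*$.
\item If $A$ is full in $X$ and $z$ is a vertex outside $A^*$, then the neighbours of $z$ in $A^*$ are pairwise adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subdivided $1$-skeleton of $X$ has no cycle of length less than $6$, so every shorter cycle in $X^*$ passes through some $a_t$. The neighbours of $a_t$ span an induced pentagon, which is its link, so $X^*$ is flag. Up to symmetry, the non-adjacent pairs in this pentagon are $\{a,b_t\}$, $\{m_{ab},c_t\}$, and $\{m_{ab},m_{ac}\}$. Apart from $a_t$, their only common neighbours are $m_{ab}$, $b_t$, and $a$, respectively. These are adjacent to $a_t$, so there is no square.

(2) The \emph{carrier} of a vertex of $X^*$ is the smallest simplex of $X$ containing it. Adjacent vertices have nested carriers, so each simplex of $X^*$ lies in the carrier of one of its vertices.

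(3) Since carriers are nested, these neighbours lie in the intersection of $A$ with the carrier of $z$. By fullness this intersection is a proper face of the carrier. So there is at most one such neighbour unless $z$ has the form $a_t$. In that case they are among $a,m_{ab},m_{ac}$ and do not include both midpoints.
\end{proof}

\subsection{Cut pairs}
For a hyperbolic group $G$, let $c(G)$ be the supremum, over distinct $\xi,\eta\in\partial G$, of the number of components of $\partial G\setminus\{\xi,\eta\}$. This is a quasi-isometry invariant, because the topology of $\partial G$ is one. The following fact is part of Bowditch's theory of local cut points \cite{Bow98}, which Dani and Thomas \cite{DT17} used to distinguish Coxeter groups.

\begin{lemma}\label{lem:cut}
If $G$ is hyperbolic and one-ended, then $c(G)<\infty$.
\end{lemma}

\begin{proof}
The boundary is connected, is locally connected, and has no cut point \cite{BM91,Swa96,Bow99}. Fix a visual metric. Every bi-infinite geodesic has a translate through the identity, so there is $\varepsilon>0$ such that we need only consider pairs $\xi,\eta$ at distance at least $2\varepsilon$. Fix a finite cover of $\partial G$ by connected sets of diameter less than $\varepsilon$. As neither $\xi$ nor $\eta$ is a cut point, each component of $\partial G\setminus\{\xi,\eta\}$ accumulates at both. It therefore contains a point equidistant from them, and with it a whole member of the cover. So the size of the cover bounds $c(G)$.
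\end{proof}

The lemma applies to any hyperbolic group that algebraically fibres with infinite kernel. Indeed, an extension of one infinite finitely generated group by another is one-ended \cite[Section 16.8]{Geo08}.

\section{Pairings and thickening}\label{sec:thickening}

We only need the case of the game of \cite{JNW21} in which each move consists of one or two vertices. In this case the map to the circle has a direct description.

\begin{definition}
A \emph{pairing} on a flag complex $\Lambda$ is a non-empty family of disjoint pairs of non-adjacent vertices. A \emph{transversal} is a full subcomplex containing exactly one vertex of each pair, together with any set of unpaired vertices.
\end{definition}

For a pair $\{a,b\}$, the coordinates $(x_a,x_b)$ map $P_\Lambda$ to the boundary of the unit square, since $a$ and $b$ are not adjacent. Identify this boundary isometrically with $\R/4\Z$, and let $\theta\colon P_\Lambda\to\R/4\Z$ be the sum of these maps over all pairs.

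\begin{proposition}\label{prop:fibre}
If all transversals are simply connected, then $\theta_*\colon W_\Lambda'\to\Z$ is surjective and has finitely presented kernel.
\end{proposition}

\begin{proof}
Fix a pair and set all other coordinates to $0$. This gives a circle in $P_\Lambda$ on which $\theta$ has degree $\pm1$, so $\theta_*$ is surjective. Let $f=\theta+\sum_u x_u$, where $u$ ranges over the unpaired vertices. Then $f$ is homotopic to $\theta$. On each cube it is affine with slope $\pm1$ in every direction, and it takes integer values at vertices, so it is Morse. At each corner of a square, one side leads forwards around the boundary and the other backwards. Hence all ascending and descending links are transversals, and Theorem~\ref{thm:BB} applies.
\end{proof}

The next construction is that of \cite{LMSSW} and \cite[Section 3]{IMN26}, except that we apply it to only part of the complex.

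\begin{definition}
Let $L$ be a flag complex and $B$ a full subcomplex which is not a simplex. The \emph{thickening} $\widehat L$ of $L$ along $B$ is the following flag complex. Replace each vertex $x$ of $B$ by copies $(x,y)$, one for each vertex $y$ of $B$, and keep the other vertices of $L$. Join two distinct vertices when their images in $L$ are equal or adjacent. Pair $(x,y)$ with $(y,x)$ whenever $x$ and $y$ are distinct and non-adjacent.
\end{definition}

\begin{lemma}\label{lem:thick}
The thickening has the following properties.
\begin{enumerate}
\item If $L$ has no squares, then neither does $\widehat L$.
\item Each transversal of $\widehat L$ is homotopy equivalent to a full subcomplex $J\subset L$ such that $J\cap B=B\setminus\sigma$ for some simplex $\sigma$ of $B$.
\item If all simplices of $L$ meeting $B$ have dimension at most $2$, then $\vcd W_{\widehat L}\leq\max\{3,\vcd W_{L\setminus B}\}$.
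\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two copies of one vertex have the same closed star, so they cannot lie on a common square. A square of $\widehat L$ would thus project to a square of $L$.

(2) If a full subcomplex contains two copies of one vertex, the link of either is a cone on the other, so deleting one preserves the homotopy type. Hence a transversal is homotopy equivalent to its image $J$ in $L$. For distinct non-adjacent $x,y\in B$, the transversal contains $(x,y)$ or $(y,x)$. So the vertices of $B$ missing from $J$ are pairwise adjacent, and span a simplex $\sigma$.

(3) For a full subcomplex $J\subset L$, let $\delta(J)$ be the virtual cohomological dimension of the group defined by its preimage in $\widehat L$. Applying \eqref{eq:delete} to the simplex lying over a vertex $x\in J$ gives
\[
\delta(J)\leq\max\{\delta(J\setminus x),\ \delta(\lk_Jx)+1\}.
\]
By induction on the number of vertices, $\delta(J)\leq\dim J+1$. Now delete the vertices of $B$ from $L$ one at a time. Their links have dimension at most $1$, so $\delta(L)\leq\max\{3,\delta(L\setminus B)\}$.
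\end{proof}

\section{The suspension construction}\label{sec:suspension}

This section supplies the complex to be thickened.

\begin{theorem}\label{thm:construction}
Let $M$ be a connected flag-no-square complex with at least one edge. There is a flag-no-square complex $L$ with a full subcomplex $B$ such that $L\setminus B=M$ and:
\begin{enumerate}
\item every simplex of $L$ meeting $B$ has dimension at most $2$;
\item two vertices $p,q$ of $B$ are at distance at least $3$ in $L$;
\item a full subcomplex $J\subset L$ is simply connected whenever $J\cap B=B\setminus\sigma$ for some simplex $\sigma$ of $B$.
\end{enumerate}
\end{theorem}

For each vertex $v$ of $M$, take a cycle $\gamma_v$ of length $4\deg v$ and mark every second vertex. For each edge $vw$ of $M$, identify two marked vertices of $\gamma_v$ with two marked vertices of $\gamma_w$, so that every marked vertex is used once. The result is a simplicial graph $\Omega$. Each $\gamma_v$ is full in $\Omega$, since every edge has an unmarked endpoint, and that endpoint lies on only one of the cycles.

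Let $\Sigma\Omega$ be the suspension of $\Omega$, with poles $p$ and $q$, and put
\[
B=(\Sigma\Omega)^*,\qquad C_v=\gamma_v^*\subset B .
\]
The circles $C_v$ and $C_w$ meet in two non-adjacent vertices if $vw$ is an edge of $M$, and are disjoint for all other $v\neq w$. No point lies on three of them.

\begin{definition}
Let $L$ be the flag complex obtained from the disjoint union of $B$ and $M$ by joining each vertex $v$ of $M$ to all vertices of $C_v$.
\end{definition}

\begin{lemma}\label{lem:nosquare}
The complex $L$ has no squares.
\end{lemma}

\begin{proof}
Neither $M$ nor $B$ contains a square, so a square must meet both. Non-adjacent vertices of $M$ have no common neighbour in $B$. Hence the square meets $M$ in a single vertex or in a single edge.

If it meets $M$ in a vertex $v$, then the opposite vertex lies in $B\setminus C_v$ and has two non-adjacent neighbours in $C_v$. This contradicts Lemma~\ref{lem:sub}(3). If it meets $M$ in an edge $vw$, then the opposite edge joins $C_v\setminus C_w$ to $C_w\setminus C_v$. This is impossible, as $C_v\cup C_w$ is full in $B$ by Lemma~\ref{lem:sub}(2).
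\end{proof}

\begin{lemma}\label{lem:spheres}
For every simplex $\sigma$ of $B$, the complex $B\setminus\sigma$ is simply connected.
\end{lemma}

\begin{proof}
The complex $B$ is the union of the $2$-spheres $S_v=(\Sigma\gamma_v)^*$. By Lemma~\ref{lem:sub}(2), $\sigma$ meets each of these spheres, and each union or intersection of them, in a simplex. So $S_v\setminus\sigma$ is a deformation retract of the complement of a possibly empty closed simplex in a $2$-sphere, and is simply connected.

Order the vertices of $M$ so that each one after the first is adjacent to an earlier one. Then each sphere after the first meets the union of the earlier spheres in the suspension of two or more points. This is a graph made of two or more arcs from $p$ to $q$, and it stays connected when a simplex is removed. The lemma follows by induction from van Kampen's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
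By Lemma~\ref{lem:nosquare}, $L$ is flag-no-square. A simplex meeting $B$ has at most two vertices in $M$, as no point lies on three circles. If it has none, it lies in $B$. If it has one, the rest is a vertex or an edge of some $C_v$. If it has two, the rest is a single vertex of some $C_v\cap C_w$. This proves (1). The poles have disjoint closed stars in $B$ and lie on no $C_v$, which proves (2).

We prove (3) by induction on the number of vertices of $J\cap M$. If there are none, this is Lemma~\ref{lem:spheres}. Otherwise let $v$ be one of them. Its link in $J$ contains $C_v\setminus\sigma$, which is a cycle or a non-empty path. Every other vertex of the link is a neighbour $w$ of $v$ in $M$. Such a $w$ is joined to both points of $C_v\cap C_w$, and at most one of these lies in $\sigma$. So the link is connected. Thus $J$ is obtained from the simply connected complex $J\setminus v$ by coning off a connected subcomplex, and is simply connected.
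\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Write $W=W_M$. Replacing $M$ by the cone on $M$ creates no squares and changes neither $W'$ nor $\vcd W$, so we may assume that $M$ is connected and has an edge. Take $L$ and $B$ from Theorem~\ref{thm:construction}, and let $\Lambda$ be the thickening of $L$ along $B$. By Lemma~\ref{lem:thick}, $\Lambda$ has no squares, its transversals are simply connected, and $\vcd W_\Lambda\leq d$. Equality holds because $W\leq W_\Lambda$. By Proposition~\ref{prop:fibre}, $W_\Lambda'$ is already one example.

The vertices $a=(p,q)$ and $b=(q,p)$ form a pair and are at distance at least $3$ in $\Lambda$. Glue $n$ copies of $\Lambda$ along $\{a,b\}$ to obtain a flag complex $\Lambda_n$ with a pairing, and put $W_n=W_{\Lambda_n}$. An embedded cycle that does not lie in one copy passes through both $a$ and $b$, so it has length at least $6$. Hence $W_n$ is hyperbolic. It is the amalgam of $n$ copies of $W_\Lambda$ over the infinite dihedral group $D=\langle a,b\rangle$, so $\vcd W_n=d$ by \eqref{eq:amalgam}. A transversal of $\Lambda_n$ contains exactly one of $a$ and $b$, so it is a wedge of transversals of $\Lambda$ and is simply connected. By Proposition~\ref{prop:fibre}, $\theta_*\colon W_n'\to\Z$ is surjective with finitely presented kernel $K_n$. This kernel contains $W'$, because $\theta$ does not depend on the coordinates indexed by $M$.

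By Lemma~\ref{lem:cut}, the invariant $c(W_n)=c(W_n')$ is finite. To get infinitely many quasi-isometry classes, it is therefore enough to show that $c(W_n)\geq n$. Partition the elements outside $D$ into sets $U_1,\dots,U_n$, according to the factor of the amalgam in which their normal form begins. No edge of the Cayley graph joins two different sets $U_i$. Let $\xi,\eta$ be the two limit points of $D$, and let $\zeta$ be any other boundary point. Geodesics between elements close to $\zeta$ avoid $D$, so all elements close to $\zeta$ lie in a single $U_i$. This defines a locally constant map
\[
\partial W_n\setminus\{\xi,\eta\}\longrightarrow\{1,\dots,n\}.
\]
It takes every value $i$, since the $i$-th factor is not virtually cyclic and so has a limit point other than $\xi$ and $\eta$. Hence $c(W_n)\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
By Theorem~\ref{thm:JS} and the remark after it, some hyperbolic right-angled Coxeter group has virtual cohomological dimension $d$. Apply Theorem~\ref{main:B} and take the groups $W_n'$.
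\end{proof}

\subsection{Exotic finiteness properties}
This subsection is not needed for Theorems~\ref{main:A} and~\ref{main:B}. The use of the Wang sequence is classical \cite{Mil68}, and the formula for the Euler characteristic of a thickening appears in \cite[Section 5.1]{IMN26}.

\begin{proof}[Proof of Theorem~\ref{main:C}]
Delete the copies of $M$ from $\Lambda_n$. What remains is a complex $N$, made of $n$ copies of the thickened complex $\widehat B$ glued along $\{a,b\}$. By Lemma~\ref{lem:thick}(3) with $L=B$, and by \eqref{eq:amalgam}, we have $\vcd W_N\leq3$. Forgetting coordinates gives a retraction $P_{\Lambda_n}\to P_N$ that preserves $\theta$. So the kernel $K$ of $\theta_*\colon W_N'\to\Z$ is a retract of $K_n$, and it suffices to show that $H_3(K;\Q)$ is infinite-dimensional.

Suppose it is not. The homology of $K$ is finite-dimensional in degrees at most $2$, since $K_n$ is finitely presented, and it vanishes in degrees above $3$. The Wang sequence
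\[
\cdots\to H_k(K;\Q)\to H_k(K;\Q)\to H_k(P_N;\Q)\to H_{k-1}(K;\Q)\to\cdots
\]
then forces $\chi(P_N)=0$.

Let $m$ and $h$ be the numbers of vertices of $N$ and $B$. Counting cubes gives
\[
2^{-m}\chi(P_N)=\sum_{\tau\in N}\bigl(-\tfrac12\bigr)^{|\tau|}
=n\sum_{\tau\in \widehat B}\bigl(-\tfrac12\bigr)^{|\tau|}
=n\sum_{\sigma\in B}\bigl(2^{-h}-1\bigr)^{|\sigma|}.
\]
The second equality holds because the shared simplices $\varnothing,a,b$ contribute $1-\frac12-\frac12=0$. The third holds because a simplex over $\sigma$ is a choice of a non-empty set of copies of each vertex of $\sigma$. Multiplied by $2^{3h}$, the last sum is an integer congruent to $1$ modulo $2^h-1$. As $h\geq2$, it is non-zero, which is a contradiction.
\end{proof}

\section{Further directions}\label{sec:next}

Italiano, Migliorini, and Ng \cite{IMN26} raise the problem of reaching kernels of type $F_3$. The proof of Proposition~\ref{prop:fibre} gives such kernels when the transversals are $2$-connected. This suggests raising each dimension in Section~\ref{sec:suspension} by one: the vertices, edges, and triangles of $M$ would correspond to $2$-complexes, circles, and pairs of points inside a $3$-complex, subdivided as in \cite{PS09}. We do not carry this out here. More generally, one can ask for which $k$ every hyperbolic right-angled Coxeter group embeds virtually in the kernel, of type $F_k$, of an algebraic fibration of a hyperbolic group.

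\begin{thebibliography}{LMSSW}

\bibitem[BB97]{BB97} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[BM91]{BM91} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[Bow98]{Bow98} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem[Bow99]{Bow99} B.~H. Bowditch, \emph{Connectedness properties of limit sets}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3673--3686.

\bibitem[Bra99]{Bra99} N.~Brady, \emph{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. (2) \textbf{60} (1999), 461--480.

\bibitem[CDSS]{CDSS} C.~H. Cashen, P.~Dani, K.~Schreve, and E.~Stark, \emph{Conformal dimension bounds, Pontryagin sphere boundaries, and algebraic fibering of right-angled Coxeter groups}, preprint (2025).

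\bibitem[DT17]{DT17} P.~Dani and A.~Thomas, \emph{Bowditch's JSJ tree and the quasi-isometry classification of certain Coxeter groups}, J. Topol. \textbf{10} (2017), 1066--1106.

\bibitem[Dav08]{Dav08} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Dra99]{Dra99} A.~N. Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra \textbf{137} (1999), 139--151.

\bibitem[Fis24]{Fis24} S.~P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. \textbf{160} (2024), 2203--2227.

\bibitem[Geo08]{Geo08} R.~Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem[IMN26]{IMN26} G.~Italiano, M.~Migliorini, and A.~Ng, \emph{Improved algebraic fibrations of high-dimensional hyperbolic groups}, arXiv:2606.05091.

\bibitem[JNW21]{JNW21} K.~Jankiewicz, S.~Norin, and D.~T. Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 957--987.

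\bibitem[J\'S03]{JS03} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Hyperbolic Coxeter groups of large dimension}, Comment. Math. Helv. \textbf{78} (2003), 555--583.

\bibitem[Kie20]{Kie20} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem[LMSSW]{LMSSW} J.-F. Lafont, B.~Minemyer, G.~Sorcar, M.~Stover, and J.~Wells, \emph{High dimensional hyperbolic Coxeter groups that virtually fiber}, arXiv:2502.12906.

\bibitem[LP24]{LP24} C.~Llosa Isenrich and P.~Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. \textbf{235} (2024), 233--254.

\bibitem[Mil68]{Mil68} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[Mou88]{Mou88} G.~Moussong, \emph{Hyperbolic Coxeter groups}, Ph.D. thesis, Ohio State University, 1988.

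\bibitem[Osa13]{Osa13} D.~Osajda, \emph{A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. \textbf{88} (2013), 353--367.

\bibitem[P\'S09]{PS09} P.~Przytycki and J.~\'Swi\k{a}tkowski, \emph{Flag-no-square triangulations and Gromov boundaries in dimension 3}, Groups Geom. Dyn. \textbf{3} (2009), 453--468.

\bibitem[Sta62]{Sta62} J.~Stallings, \emph{On fibering certain 3-manifolds}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem[Swa96]{Swa96} G.~A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{2} (1996), 98--100.

\end{thebibliography}

\end{document}
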